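\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined, ruled, algo2e]{algorithm2e}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\lmin}{\lambda_{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{One Swap per Round: A Short Proof for Weakly Submodular\\ Maximization under a Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of maximizing a monotone $(\gamma,\beta)$-weakly submodular function over a matroid of rank $k$ on $n$ elements. Thiery and Ward showed that the ratio $\gamma^2(1-e^{-\phi})/\phi-\mathcal{O}(\e)$, where $\phi=\gamma^2+\beta(1-\gamma)$, can be reached with high probability in time $\tO(nk^4\e^{-3})$. We prove their theorem, with the same running time, in about two pages. Our algorithm measures a base by the expected value of a random subset of it. In each of a fixed number of rounds it raises the density of that subset and makes at most one swap. The proof uses no distorted potential, guessing of parameters or warm start, and it also avoids the Poisson process behind more recent algorithms. The same analysis recovers the $\beta$-free ratio of Fu, Qiao, Tao, Wan and Zhang.
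\end{abstract}

\section{Introduction}

Subset selection for linear regression asks for a few predictor variables that explain as much as possible of the variance of a target. This objective is not submodular, but Das and Kempe~\cite{DK18} showed that its \emph{submodularity ratio} $\gamma$ has a spectral lower bound, and that greedy selection is a $(1-e^{-\gamma})$-approximation under a cardinality constraint. For a general matroid, Chen, Feldman and Karbasi~\cite{CFK18} obtained the ratio $(1+\gamma^{-1})^{-2}$. This is $1/4$ at $\gamma=1$, where $1-1/e$ is achievable~\cite{CCPV11,FW14}.

Thiery and Ward~\cite{TW22} closed this gap by introducing an \emph{upper submodularity ratio} $\beta$ and running local search on a potential tuned to $\phi=\gamma^2+\beta(1-\gamma)$. Most of their proof goes into making that potential usable. They establish recurrences for its coefficients, compare it with the objective from both sides, and bound its sensitivity to $\phi$. Since $\phi$ is unknown, they then enumerate guesses, restrict their range with a second algorithm, and amortize the swaps over all guesses.

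The simplest route that we know in the literature is due to Fu, Qiao, Tao, Wan and Zhang~\cite{FQTWZ26}, who build on Ganz Rozenman, Kulik, Schwartz and Singh~\cite{GKSS26} and obtain a better ratio that does not involve $\beta$. They swap at the events of a non-homogeneous Poisson process, compute the infinitesimal drift of the resulting random base, and solve a differential inequality for an expectation. Their offline theorem holds in expectation and assumes exact access to the multilinear extension. To deduce the theorem of~\cite{TW22} from it, one still has to account for sampling errors, repeat the process to amplify the success probability, and bound the random number of events.

\subsection{Our results}

We give a direct proof of the main theorem of~\cite{TW22}.

\begin{theorem}\label{thm:main}
Let $\cM=(X,\cI)$ be a matroid of rank $k$ on $n$ elements, let $f$ be $(\gamma,\beta)$-weakly submodular, and let $\e\in(0,1)$. Set $\phi=\gamma^2+\beta(1-\gamma)$. Algorithm~\ref{alg:main}, which is given neither $\gamma$ nor $\beta$, runs in time $\tO(nk^4\e^{-3})$ and with probability at least $1-1/n$ returns a base $S$ with
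\[
f(S)\;\ge\;\Bigl(\frac{\gamma^2(1-e^{-\phi})}{\phi}-7\e\Bigr)\max_{O\in\cI}f(O).
\]
\end{theorem}

The idea is as follows. Let $F_p(A)$ be the expected value of a random subset of the base $A$ of density $p$. Let $D$ be the sum of the expected marginal values of the elements of $A$, and let $W$ be the corresponding sum for their replacements from an optimal base $O$. Weak submodularity gives $W\ge\gamma^2f(O)-\phi F_p(A)$. Raising the density by $h$ gains about $hD$, and the best swap gains at least $p(W-D)/k$. If $h\le p/k$, then doing both gains about $hW$, whatever $D$ is. So as $p$ rises to $1$, the value $F_p(A)$ keeps up with $\gamma^2(1-e^{-\phi p})f(O)/\phi$.

This progress is made in every round, and not only on average. There is therefore no random process to analyze, no repetition, and no need to reach a local optimum or to count swaps. Probability enters only through one application of Hoeffding's inequality. Section~\ref{sec:main} contains the whole proof. In Section~\ref{sec:further} we derive from its lemmas, in a few lines each, the local optimality inequality of~\cite{TW22} and the ratio of~\cite{FQTWZ26}. Appendix~\ref{sec:regression} gives a short proof of the bound on $\beta$ for regression.

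\subsection{Additional Related Work}

Several ingredients below come from earlier work. Potentials built from random subsets of a base go back to Filmus and Ward~\cite{FW14}. Following $F_p(A)$ as $p$ grows, while changing $A$ by single swaps, is the idea of~\cite{GKSS26}, whose process arises as a limit of continuous greedy with randomized rounding. Choosing swaps by their gain in $F_p$ is the rule used in~\cite{FQTWZ26} for a randomly selected element of $A$. Our Lemma~\ref{lem:exchange} is the calculation of~\cite[Section~5]{TW22}, carried out for one subset and hence without coefficients. What we add is the fixed schedule and its round-by-round analysis (Lemma~\ref{lem:round}). We do not claim a new ratio, and the Poisson algorithms need fewer rounds than ours, by a factor of about $1/\e$ in expectation.

A rising density also appears in the multi-pass streaming algorithm of Hajiaghayi, Mittal and Monemizadeh~\cite{HMM26} for submodular functions, which uses truncated potentials of Filmus--Ward type. For partition matroids, Zhang et al.~\cite{ZHSSYT26} obtain the ratio in Theorem~\ref{thm:main} from a continuous relaxation. Ward and Feldman~\cite{WF26} show that the standard greedy algorithm has no constant ratio under a matroid constraint when $\gamma<1$.

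\section{Preliminaries and Key Definitions}

All functions $f:2^X\to\mathbb{R}_{\ge0}$ in this paper are monotone and have $f(\emptyset)=0$. We write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$, and put $f(e|S)=f(S+e)-f(S)$, which is $0$ if $e\in S$. For $\gamma\in(0,1]$ and $\beta\ge1$, we call $f$ \emph{$(\gamma,\beta)$-weakly submodular} if for all $S\subseteq S'\subseteq X$,
\begin{align}
\sum_{e\in S'\setminus S}f(e|S)&\ge\gamma\,\bigl(f(S')-f(S)\bigr),\label{eq:gamma}\\
\sum_{e\in S'\setminus S}f(e|S'-e)&\le\beta\,\bigl(f(S')-f(S)\bigr).\label{eq:beta}
\end{align}
As in~\cite{TW22}, a value or independence query costs one unit of time, and $\tO$ hides factors polylogarithmic in $n$ and $1/\e$. We assume $k\ge1$ and use two classical facts.

\begin{proposition}[Brualdi~\cite{Bru69}]\label{prop:brualdi}
For any bases $A,O$ of a matroid there is a bijection $\pi:A\to O$ such that $A-a+\pi(a)$ is a base for every $a\in A$.
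\end{proposition}

\begin{proposition}[Hoeffding~\cite{Hoe63}]\label{prop:hoeffding}
The average of $N$ independent random variables with values in an interval of length $L$ differs from its mean by more than $\delta L$ with probability at most $2e^{-2N\delta^2}$.
\end{proposition}

A \emph{swap} for a base $A$ is a pair $(a,b)$ with $a\in A$ and $b\notin A$ such that $A-a+b$ is a base. In Proposition~\ref{prop:brualdi}, either $\pi(a)=a$ or $(a,\pi(a))$ is a swap.

Let $S(p)$ be the random set that contains each element of $S$ independently with probability $p$, and let $F_p(S)=\E f(S(p))$. Given a base $A$ and a density $p$, put $w(a,b)=\E f(b\,|\,A(p)-a)$ for $a\in A$ and $b\notin A-a$. Conditioning on whether $b$ is sampled gives
\begin{equation}\label{eq:linear}
F_p(A-a+b)=F_p(A-a)+p\,w(a,b).
\end{equation}
For a second base $O$, with a bijection $\pi$ as above, we define
\[
D_p(A)=\sum_{a\in A}w(a,a),\qquad W_p(A)=\sum_{a\in A}w(a,\pi(a)).
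\]

\section{Local Search with Increasing Density}\label{sec:main}

Algorithm~\ref{alg:main} raises the density geometrically from $p_0\le\e$ to $p_T=1$. In each round it gives every swap a score, which is a sample average for $w(a,b)-w(a,a)$ minus its error margin. Subtracting the margin prevents noise from causing a harmful swap.

\begin{algorithm2e}[ht]
$\delta\gets\e/k$,\quad $T\gets\lceil\delta^{-1}\ln(1/\e)\rceil$,\quad $N\gets\lceil\delta^{-2}\ln(2nkT)\rceil$,\quad $p_j\gets(1-\delta)^{T-j}$ for $0\le j\le T$\;
$A\gets$ any base of $\cM$\;
\For{$j=1,\dots,T$}{
  Draw $N$ independent copies $R_1,\dots,R_N$ of $A(p_j)$\;
  \ForEach{swap $(a,b)$ for $A$}{
    $\sigma(a,b)\gets\frac1N\sum_{\ell=1}^N\bigl[f(R_\ell-a+b)-f(R_\ell+a)\bigr]-\delta\bigl[f(A-a+b)+f(A)\bigr]$\;
  }
  If some score $\sigma(a,b)$ is positive, take the largest and set $A\gets A-a+b$\;
}
\Return{$A$}\;
\caption{$\textsc{IncreasingDensitySearch}(\cM,f,\e)$}
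\label{alg:main}
\end{algorithm2e}

We begin with the only step that uses weak submodularity.

\begin{lemma}\label{lem:exchange}
For any bases $A,O$ and any $p\in[0,1]$, we have $W_p(A)\ge\gamma^2f(O)-\phi F_p(A)$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Fix $R\subseteq A$ and $a\in A$, and let $o=\pi(a)$. If $a\in R$, then
\begin{equation}\label{eq:pair}
f(o|R-a)\;\ge\;\gamma f(o|R)-(1-\gamma)f(a|R-a).
\end{equation}
Indeed, for $o\ne a$ this is~\eqref{eq:gamma} for $R-a\subseteq R+o$, and for $o=a$ the right-hand side is at most $0$. If $a\notin R$, then simply $f(o|R-a)\ge\gamma f(o|R)$. We sum over $a$, and then apply~\eqref{eq:gamma} to $R\subseteq R\cup O$ and~\eqref{eq:beta} to $\emptyset\subseteq R$:
\begin{align*}
\sum_{a\in A}f(\pi(a)|R-a)&\ge\gamma\sum_{o\in O}f(o|R)-(1-\gamma)\sum_{a\in R}f(a|R-a)\\
&\ge\gamma^2\bigl(f(O)-f(R)\bigr)-(1-\gamma)\beta f(R).
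\end{align*}
Now take the expectation over $R=A(p)$.
\end{proof}

For the rest of this section, $O$ is an optimal base. There is nothing to prove if $f(O)=0$, and scaling $f$ does not affect the algorithm, so we assume that $f(O)=1$.

\begin{lemma}\label{lem:scores}
With probability at least $1-1/n$, every score computed by the algorithm satisfies
\begin{equation}\label{eq:scores}
\sigma(a,b)\;\le\;w(a,b)-w(a,a)\;\le\;\sigma(a,b)+4\delta,
\end{equation}
where $w$ refers to the base and density at the time the score is computed.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:scores}]
Condition on the earlier rounds. The $N$ terms averaged in $\sigma(a,b)$ are independent and have mean $w(a,b)-w(a,a)$. By monotonicity they lie in $[-f(A),\,f(A-a+b)]$. This interval has length $L\le2$, and the margin subtracted is exactly $\delta L$. By Proposition~\ref{prop:hoeffding}, \eqref{eq:scores} fails with probability at most $2(2nkT)^{-2}$. Take a union bound over the at most $nkT$ scores.
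\end{proof}

The next lemma is the heart of the proof. It uses only that $f$ is monotone.

\begin{lemma}\label{lem:round}
Suppose that round $j$ turns $A$ into $A'$ and that its scores satisfy~\eqref{eq:scores}. Let $p=p_j$ and $q=p_{j-1}$. Then $F_p(A')\ge F_p(A)$ and
\[
F_p(A')-F_q(A)\;\ge\;(1-\e)(p-q)\bigl(\max\{D_p(A),W_p(A)\}-4\e\bigr).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:round}]
First we raise the density. Let $Y=A(\delta)$. Since $q=(1-\delta)p$, we have $F_q(A)=\E_YF_p(A\setminus Y)$. The difference $F_p(A)-F_p(A\setminus Y)$ is never negative. By~\eqref{eq:linear} it equals $p\,w(a,a)$ when $Y=\{a\}$, an event of probability $\delta(1-\delta)^{k-1}\ge(1-\e)\delta$. As $\delta p=p-q$, we get
\begin{equation}\label{eq:raise}
F_p(A)-F_q(A)\;\ge\;(1-\e)(p-q)D_p(A).
\end{equation}
Next we swap. Let $s$ be the maximum of $0$ and the scores of this round. By~\eqref{eq:linear}, the left inequality in~\eqref{eq:scores}, and $k\delta\le1$,
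\begin{equation}\label{eq:swap}
F_p(A')-F_p(A)\;\ge\;ps\;\ge\;(p-q)ks\;\ge\;0.
\end{equation}
Together, \eqref{eq:raise} and~\eqref{eq:swap} give a gain of at least $(1-\e)(p-q)(D_p(A)+ks)$. Finally, the right inequality in~\eqref{eq:scores} gives $w(a,\pi(a))\le w(a,a)+s+4\delta$ for every $a\in A$ (this is trivial if $\pi(a)=a$). Summing over $a$ shows that $D_p(A)+ks\ge W_p(A)-4\e$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the $T=\tO(k/\e)$ rounds scores at most $nk$ swaps on $N=\tO(k^2/\e^2)$ samples, which gives the running time. For the guarantee, assume that~\eqref{eq:scores} holds throughout. Let $y(p)=\gamma^2(1-e^{-\phi p})/\phi$, so that $y'(p)=\gamma^2e^{-\phi p}=\gamma^2-\phi y(p)$. We use two properties of $y$ on $[0,1]$, the second of which follows from Lemma~\ref{lem:exchange}:
\begin{itemize}
\item[(i)] $y(0)=0$, and $y'$ is non-increasing with values in $[0,1]$;
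\item[(ii)] if $A$ is a base with $F_p(A)\le y(p)$, then $\max\{D_p(A),W_p(A)\}\ge y'(p)$.
\end{itemize}
Let $A_j$ be the base after $j$ rounds, let $x_j=F_{p_j}(A_j)$, and let $h_j=p_j-p_{j-1}\le\e$. Take the last index $i$ with $x_i\ge y(p_i)-\e$. There is one, because $y(p_0)\le p_0\le\e$. For each $j>i$ we have $F_{p_j}(A_{j-1})\le x_j<y(p_j)$, so (ii) and Lemma~\ref{lem:round} give
\[
x_j-x_{j-1}\;\ge\;(1-\e)h_j\bigl(y'(p_j)-4\e\bigr)\;\ge\;h_j\bigl(y'(p_j)-5\e\bigr).
\]
By (i), the Riemann sum $\sum_{j>i}h_jy'(p_j)$ falls short of $y(1)-y(p_i)$ by at most
$\sum_{j>i}h_j\bigl(y'(p_{j-1})-y'(p_j)\bigr)\le\e$. Therefore
\[
f(A_T)=x_T\;\ge\;y(p_i)-\e+\sum_{j>i}h_jy'(p_j)-5\e\;\ge\;y(1)-7\e.\qedhere
\]
\end{proof}

\section{Two Further Consequences}\label{sec:further}

\subsection{Local optima of the distorted potential}

In our notation, the potential of~\cite{TW22} is $g_\phi(S)=\int_0^1\mu(p)\,p^{-1}F_p(S)\,dp$, where $\mu(p)=\phi e^{\phi p}/(e^\phi-1)$. We did not need it above, but their main inequality for it is an average of Lemma~\ref{lem:exchange}.

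\begin{theorem}[\cite{TW22}]\label{thm:local}
If $f$ is $(\gamma,\beta)$-weakly submodular, then for any bases $A,O$, with $\pi$ as in Proposition~\ref{prop:brualdi},
\[
\frac{\phi e^\phi}{e^\phi-1}f(A)\;\ge\;\gamma^2f(O)+\sum_{a\in A}\bigl[g_\phi(A)-g_\phi(A-a+\pi(a))\bigr].
\]
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
By~\eqref{eq:linear}, the sum equals $\int_0^1\mu(p)\bigl(D_p(A)-W_p(A)\bigr)\,dp$. Differentiating in one element's sampling probability at a time gives $\frac{d}{dp}F_p(A)=D_p(A)$. Since $\mu'=\phi\mu$ and $\int_0^1\mu=1$, Lemma~\ref{lem:exchange} bounds the sum by
\[
\int_0^1\frac{d}{dp}\bigl(\mu(p)F_p(A)\bigr)\,dp-\gamma^2f(O)\;=\;\mu(1)f(A)-\gamma^2f(O).\qedhere
\]
\end{proof}

\subsection{A guarantee without $\beta$}

Let $c(p)=\gamma^2/(\gamma+2(1-\gamma)p)$ and $\rho_\gamma=1-\exp\bigl(-\int_0^1c\bigr)$. This is the ratio of~\cite{FQTWZ26}. It is never below the ratio in Theorem~\ref{thm:main}: Jensen's inequality gives $\rho_\gamma\ge1-e^{-\gamma^2}$, while $(1-e^{-x})/x$ is decreasing and $\phi\ge\gamma^2$. Algorithm~\ref{alg:main} attains it without modification. The estimate~\eqref{eq:fu} below is the one behind their drift lemma.

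\begin{theorem}\label{thm:nobeta}
If $f$ satisfies~\eqref{eq:gamma}, then with probability at least $1-1/n$, Algorithm~\ref{alg:main} returns a base $S$ with $f(S)\ge(\rho_\gamma-7\e)\max_{O\in\cI}f(O)$.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:nobeta}]
Again let $O$ be optimal, with $f(O)=1$. For a base $A$ and $a\in A$, condition on whether $a\in A(p)$, and use~\eqref{eq:pair} when it is. This gives
\[
\gamma\,\E f(\pi(a)|A(p))\;\le\;\bigl(\gamma(1-p)+p\bigr)\,w(a,\pi(a))+p(1-\gamma)\,w(a,a).
\]
Summing over $a$ and applying~\eqref{eq:gamma} on the left, we obtain
\begin{equation}\label{eq:fu}
\gamma^2\bigl(1-F_p(A)\bigr)\;\le\;\bigl(\gamma+2(1-\gamma)p\bigr)\max\{D_p(A),W_p(A)\}.
\end{equation}
Now take $y(p)=1-\exp\bigl(-\int_0^pc\bigr)$, so that $y'=c\,(1-y)$. Both factors are non-increasing with values in $[0,1]$, so (i) holds, and~\eqref{eq:fu} gives (ii). The proof of Theorem~\ref{thm:main} then yields $f(S)\ge y(1)-7\e$.
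\end{proof}

\section{Conclusion}

One greedy swap per round, on a fixed schedule of densities, gives the guarantee of Thiery and Ward with their running time and success probability. We leave two questions.
\begin{itemize}
\item Can a fixed schedule with only $\mathcal{O}(k\log(1/\e))$ rounds give the same guarantee? The extra factor $1/\e$ comes from~\eqref{eq:raise}.
\item What is the best polynomial-time ratio under a matroid constraint when only $\gamma$ is bounded?
\end{itemize}

\appendix
\section{The upper submodularity ratio in regression}\label{sec:regression}

To apply Theorem~\ref{thm:main} to regression, one needs the spectral bound on $\beta$ from~\cite{TW22}. It follows from the textbook formula for the excess error of a linear predictor. Let $Z,X_1,\dots,X_n$ have mean $0$ and variance $1$, let $C_S$ be the covariance matrix of $(X_i)_{i\in S}$, and let $f(S)=1-\min_u\E\bigl(Z-\sum_{i\in S}u_iX_i\bigr)^2$ be the $R^2$ objective.

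\begin{theorem}[\cite{TW22}]\label{thm:regression}
If $S\subseteq S'$ and $\lmin(C_{S'})>0$, then~\eqref{eq:beta} holds with $\beta=1/\lmin(C_{S'})$.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:regression}]
Let $\alpha$ be the optimal coefficient vector for $S'$. Its residual is orthogonal to every $X_i$ with $i\in S'$, so the coefficient vector $\alpha-v$ has mean squared error $1-f(S')+v^TC_{S'}v$. Hence
\[
f(S')-f(S)\;=\;\min\bigl\{v^TC_{S'}v:\ v_i=\alpha_i\text{ for all }i\in S'\setminus S\bigr\}\;\ge\;\lmin(C_{S'})\sum_{i\in S'\setminus S}\alpha_i^2.
\]
The same identity for the set $S'-i$, with $v$ supported on coordinate $i$, gives $f(i|S'-i)\le\alpha_i^2$. Summing over $i\in S'\setminus S$ proves the claim.
\end{proof}

\end{document}
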